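\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\G}{\mathcal G}
\allowdisplaybreaks

\begin{document}

\title{Global bounded solutions for reaction-diffusion systems with nonlinear diffusion and control of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
We study the system
\begin{equation*}
\partial_t u_i=\Delta\phi_i(u_i)+f_i(x,t,u),\qquad x\in\Omega,\quad t>0,\quad i=1,\dots,N,
\end{equation*}
with no-flux boundary conditions in a smooth bounded domain $\Omega\subset\mathbb R^n$ of any dimension. The diffusion laws behave like $d_iu_i^{m_i}$ at large densities, with arbitrary $d_i,m_i>0$. The reactions preserve positivity and control the total mass. Let $m=\min_i m_i$. We prove that bounded non-negative data give a unique global solution, bounded on finite time intervals, in each of the following cases:
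\begin{itemize}
\item the reactions grow at most like $|u|^{m+1+\varepsilon}$, and each species with $m_j>m$ is consumed at a rate of mass-action type;
\item the reactions grow at most like $\sum_j u_j^{q_j}$ with $q_j<m_j+1$;
\item the reactions have a triangular structure and arbitrary polynomial growth.
\end{itemize}
The bound is uniform in time if $m\ge1$ and the mass stays bounded. For porous medium diffusion and $n\ge3$, boundedness was known for growth exponents below $m+\frac4{n+2}$. Blow-up examples show that $m+1$ is the optimal threshold for every $n\ge2$.

\vspace{0.2cm}
{\noindent\bf Keywords}: Reaction-diffusion system, Porous medium diffusion, Control of mass, Global existence, Boundedness.

\vspace{0.2cm}
{\noindent\bf 2020 Mathematics Subject Classification}: 35A01, 35B44, 35B45, 35K57, 35K65.

\section{Introduction and main results}

The densities $u=(u_1,\dots,u_N)$ of $N$ reacting species, each of which spreads at a rate that depends on its own density, are described by
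\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i=\Delta\phi_i(u_i)+f_i(x,t,u),&x\in\Omega,\quad t>0,\\
\partial_\nu\phi_i(u_i)=0,&x\in\partial\Omega,\quad t>0,\\
u_i(x,0)=u_{i0}(x)\ge0,&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^n$ is a smooth bounded domain. The main example is $\phi_i(s)=d_is^{m_i}$. It gives Fick's law for $m_i=1$, porous medium diffusion for $m_i>1$ and fast diffusion for $m_i<1$. Most models from chemistry and population dynamics are quasi-positive and control the mass, that is,
\begin{equation}\label{PM}
f_i(x,t,u)\ge0\ \text{ if }u_i=0,\qquad\sum_{i=1}^N\omega_if_i(x,t,u)\le K\Big(1+\sum_{i=1}^N\omega_iu_i\Big)
\end{equation}
for all $u\in[0,\infty)^N$, with constants $\omega_i>0$ and $K\ge0$. These properties give an $L^1$ bound. They do not give an $L^\infty$ bound, because the total density solves no closed equation when the $\phi_i$ differ. The question is how fast the reactions may grow, in the sense of
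\begin{equation}\label{growth}
f_i(x,t,u)\le K_1(1+|u|)^q,\qquad i=1,\dots,N,
\end{equation}
without causing blow-up. We recall what is known, first for linear and then for nonlinear diffusion.

{\bf Case of linear diffusion.} Two general theorems hold in every dimension; see \cite{P10} for a survey of the earlier work. The first, due to Hollis, Martin and Pierre \cite{HMP} and Morgan \cite{Mo}, allows any $q$ if the system has a triangular structure. Its prototype is
\begin{equation}\label{proto}
f_1=-u_1^au_2^b,\qquad f_2=u_1^au_2^b,\qquad a,b\ge1.
\end{equation}
Extensions can be found in \cite{MT}. The second theorem needs no structure beyond \eqref{PM} and allows $q=2$, or slightly more. After work of Kanel \cite{Ka}, Caputo, Goudon and Vasseur \cite{CGV} and Souplet \cite{So}, it was proved in this generality by Fellner, Morgan and Tang \cite{FMT,FMT2}. Bouton, Desvillettes and Dietert \cite{BDD1,BDD2} recently gave simpler proofs for reversible chemistry. Pierre and Schmitt \cite{PS97,PS23} showed that superquadratic reactions can cause blow-up.

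{\bf Case of nonlinear diffusion.} Here the general results mostly concern weak solutions which may be unbounded. Laamri and Pierre \cite{LP} constructed them when the reactions are a priori bounded in $L^1$. This covers \eqref{proto}. Through an $L^{m_i+1}$ estimate for $u_i$, it also covers reactions bounded by $\sum_ju_j^{q_j}$ with $q_j<m_j+1$; see also \cite{LaPe}. The closest result to ours is that of Fellner, Latos and Tang \cite{FLT}. For $m=\min_im_i>1$ and reactions of order $q$, they proved boundedness when
\begin{equation}\label{old}
q<m+1\quad(n\le2),\qquad q<m+\frac4{n+2}\quad(n\ge3).
\end{equation}

To our knowledge, neither of the two linear theorems has been extended to nonlinear diffusion. For instance, \eqref{old} excludes quadratic reactions in $\mathbb R^3$ when $1<m\le\frac65$, and it excludes \eqref{proto} when $b$ is large. The linear proofs rely on maximal regularity, or on Hölder estimates for a uniformly parabolic equation, and these tools do not apply directly when the diffusion degenerates. In this paper we extend both theorems. We assume
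\begin{equation}\label{phi}
\phi_i\in C([0,\infty))\cap C^\infty((0,\infty)),\quad\phi_i(0)=0,\quad\phi_i'>0\ \text{on }(0,\infty),\quad\lim_{s\to\infty}\frac{\phi_i'(s)}{m_is^{m_i-1}}=d_i
\end{equation}
with $m_i,d_i>0$, and
\begin{equation}\label{lip}
\begin{gathered}
\text{$f$ is measurable in $(x,t)$, and is bounded and Lipschitz in $u$}\\
\text{on bounded subsets of $[0,\infty)^N$, uniformly in $(x,t)$.}
\end{gathered}
\end{equation}
A \emph{bounded weak solution} on $[0,T]$ is a non-negative $u\in L^\infty(\Omega\times(0,T))^N\cap C([0,T];L^1(\Omega)^N)$ with $u(0)=u_0$ and $\phi_i(u_i)\in L^2(0,T;H^1(\Omega))$, such that
$$\int_0^T\!\!\int_\Omega\big(-u_i\psi_t+\nabla\phi_i(u_i)\cdot\nabla\psi\big)=\int_0^T\!\!\int_\Omega f_i(x,t,u)\psi$$
for all $i$ and all $\psi\in C_c^\infty(\overline\Omega\times(0,T))$. We call \eqref{sys} \emph{globally well posed} if the following two statements hold for every non-negative $u_0\in L^\infty(\Omega)^N$.
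\begin{itemize}
\item For each $T>0$ there is exactly one bounded weak solution on $[0,T]$.
\item If $\min_im_i\ge1$ and $\sup_{t>0}\|u(t)\|_{L^1}<\infty$, then $\sup_{t>0}\|u(t)\|_{L^\infty}<\infty$.
\end{itemize}
The $L^1$ bound in the second statement is automatic when $K=0$. In all results below, the dimension $n$ is arbitrary unless stated otherwise.

\begin{theorem}\label{th1}
Assume \eqref{PM}, \eqref{phi} and \eqref{lip}, and let $m=\min_im_i$. There is $\varepsilon>0$ with the following property. If \eqref{growth} holds with $1\le q\le m+1+\varepsilon$, and
\begin{equation}\label{cons}
f_j(x,t,u)\ge-K_1u_j(1+|u|)^{q-1}\quad\text{for every $j$ with }m_j>m,
\end{equation}
then \eqref{sys} is globally well posed. The number $\varepsilon$ depends only on $N$ and the $m_i,d_i,\omega_i$ if $m\ne1$. If $m=1$, it also depends on $\Omega$.
\end{theorem}

Condition \eqref{cons} is empty when all the $m_i$ are equal. The next theorem allows any $q$, provided that suitable partial sums of the reactions grow slowly.

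\begin{theorem}\label{th2}
Assume \eqref{PM}, \eqref{phi}, \eqref{lip}, and \eqref{growth} for some $q\ge1$. Suppose there are numbers $\theta_i>0$, $r_i<(m_i+1)\theta_i$ and $a_{ij}\ge0$ $(1\le j\le i\le N)$, with $a_{ii}>0$, such that
\begin{equation}\label{sums}
\sum_{j\le i}a_{ij}f_j(x,t,u)\le K_1[u]^{r_i},\qquad\text{where }[u]:=\max\big\{1,u_1^{1/\theta_1},\dots,u_N^{1/\theta_N}\big\},
\end{equation}
and
\begin{equation}\label{order}
\theta_j\le\theta_i\quad\text{and}\quad m_j\theta_j\le m_i\theta_i\qquad\text{whenever }a_{ij}>0.
\end{equation}
Then \eqref{sys} is globally well posed.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{PM}, \eqref{phi} and \eqref{lip}. Then \eqref{sys} is globally well posed in each of the following cases.
\begin{enumerate}
\item[(i)] Each $f_i$ is a polynomial in $u$ of degree at most $1+\min_jm_j$. This includes all quadratic systems with $m_1,\dots,m_N\ge1$.
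\item[(ii)] $f_i\le K_1(1+\sum_ju_j^{q_j})$ for all $i$, with $0\le q_j<m_j+1$.
\item[(iii)] \eqref{growth} holds for some $q\ge1$, and there are $a_{ij}\ge0$, with $a_{ii}>0$, and $1\le q_i<m_i+1$ such that
$$\sum_{j\le i}a_{ij}f_j\le K_1\Big(1+\sum_{j<i}u_j^q+u_i^{q_i}\Big),\qquad i=1,\dots,N.$$
This includes \eqref{proto} for all $a,b\ge1$ and all $m_1,m_2>0$.
\item[(iv)] $f$ is the mass-action kinetics of a reaction $\sum_{i\le l}\sigma_iA_i\rightleftharpoons\sum_{i>l}\sigma_iA_i$, where $1\le l<N$ and $\sigma_i\ge1$, and
$$\Big(\sum_{i\le l}\frac{\sigma_i}{m_i+1}\Big)\Big(\sum_{i>l}\frac{\sigma_i}{m_i+1}\Big)<1.$$
\end{enumerate}
\end{corollary}

The last theorem shows that $m+1$ cannot be replaced by a larger exponent that is independent of the $d_i$.

\begin{theorem}\label{th3}
Let $n\ge2$, $m>0$ and $q>m+1$. There are $d_1,d_2,T>0$, a bounded function $c(x,t)$ and smooth positive initial data such that the solution of \eqref{sys} with
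$$N=2,\qquad\phi_i(s)=d_is^m,\qquad f_1=-f_2=c(x,t)\min\{u_1,u_2\}^q$$
is smooth for $t<T$ and becomes unbounded as $t\nearrow T$.
\end{theorem}

We claim no novelty when all the diffusions are linear. We do not settle the endpoint $q_j=m_j+1$ of Corollary \ref{cor}(ii) for unequal exponents, nor uniform-in-time bounds when some $m_i<1$.

The proofs start from an idea used by Lyu and Wang \cite{LW}, following Fujie and Jiang \cite{FJ}, for a bacterial pattern model with flux $\nabla(\gamma(v)u)$. They introduce the auxiliary function $g=(I-D\Delta)^{-1}u$ and use the maximum principle for the inverse operator. This gives a pointwise inequality for $g_t$ in which $\gamma(v)u$ has a favorable sign, and it needs no lower bound on the diffusivity. For \eqref{sys} we set
\begin{equation}\label{zP}
z=\sum_i\omega_iu_i,\qquad P=\sum_i\omega_i\phi_i(u_i),\qquad\text{so that}\quad z_t\le\Delta P+K(1+z).
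\end{equation}
The same device bounds $\int P\,dt$ at every point of $\Omega$ (Section \ref{s31}). This suffices below the critical growth. To go further we restart the auxiliary problem at a sequence of times and, by the maximum principle again, compare it each time with the one for the equation $\zeta_t=\Delta\zeta^m$. The homogeneity of that equation then shows that $\int_{t-\tau}^tP\,ds$ decays like $\tau^\alpha$ (Section \ref{s32}). Moreover $\alpha$ is as close to $1$ as we like when a single species dominates. This decay estimate is the new ingredient, and it replaces both tools of the linear theory.

Several other ideas are borrowed. Time-integrated potentials are used for linear diffusion in \cite{Ka,CGV,FMT,BDD1}, and \cite{BDD1} compares them with solutions of the heat equation. Potentials of porous medium solutions appear in \cite{P82}. The homogeneity estimate is due to Bénilan and Crandall \cite{BC}, and Bonforte and Vázquez \cite{BV} combined it with potentials for a single equation. Our iteration over scales is in the spirit of Caffarelli \cite{Ca}. Building a blow-up example by prescribing the solution is the method of \cite{PS97,PS23}.

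Section \ref{sec2} collects the local theory and some standard inequalities. Section \ref{sec3} contains the a priori estimates, and Section \ref{sec4} the proofs of the main results.

\section{Preliminaries}\label{sec2}

We write $\overline h$ for the mean of $h$ over $\Omega$, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $e^{s\Delta}$ for the Neumann heat semigroup. Let
$$X=\{\zeta\in C^{5/2}(\overline\Omega):\ \zeta>0\ \text{in }\overline\Omega,\ \partial_\nu\zeta=0\ \text{on }\partial\Omega\}.$$
A function of $(x,t)$ is called \emph{regular} if it belongs to the parabolic Hölder class $C^{5/2,5/4}$ on compact time intervals and has zero normal derivative on $\partial\Omega$.

\begin{lemma}[Local existence]\label{local}
Assume \eqref{PM}, \eqref{phi} and \eqref{lip}. Let $f$ be locally Lipschitz in $(x,t,u)$ and let $u_0\in X^N$. Then \eqref{sys} has a positive regular solution on a maximal interval $[0,T_{max})$. If $T_{max}<\infty$, then $u$ is unbounded. Moreover there is $t_0\in(0,1]$, depending only on $\|u_0\|_\infty$ and the bounds in \eqref{lip}, such that $T_{max}>t_0$ and $u_i\le\max_j\|u_{j0}\|_\infty+1$ on $[0,t_0]$.
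\end{lemma}

\begin{proof}
Local existence is classical \cite{Am,LSU}. Suppose that $u$ is bounded on a finite interval. By quasi-positivity and \eqref{lip} we have $f_i\ge-Cu_i$, so $u_i\ge e^{-Ct}\min u_{i0}$. Each equation is then a uniformly parabolic scalar equation with a bounded source. The Hölder estimates of \cite{LSU}, followed by Schauder estimates for $\phi_i(u_i)$, allow us to continue the solution. The last statement follows by comparison with affine functions of $t$.
\end{proof}

We need the $L^1$ contraction property of the filtration equation \cite{Ot,Va}.

\begin{lemma}\label{contr}
Let $v,\tilde v$ be bounded weak solutions of $v_t=\Delta\phi_i(v)+h$ and $\tilde v_t=\Delta\phi_i(\tilde v)+\tilde h$ with no-flux conditions, where $h,\tilde h$ are bounded. Then
$$\|v(t)-\tilde v(t)\|_1\le\|v(0)-\tilde v(0)\|_1+\int_0^t\|h-\tilde h\|_1\,ds.$$
\end{lemma}

We also need two facts about linear equations. The first is Aronson's bound for the Neumann problem \cite{Da}. The second follows for $s\le1$ from the Li--Yau inequality on compact manifolds with boundary \cite{Wa}, and for $s\ge1$ from the two-sided bound on the heat kernel at time $1$.

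\begin{lemma}\label{heat}
{\rm(a)} Let $A(x,t)$ be measurable with $0<A_1\le A\le A_2$. The Neumann problem for $v_t=\nabla\cdot(A\nabla v)$ has a kernel $k\ge0$ with
$$k(x,t;y,s)\le C(t-s)^{-n/2}\exp\Big(-\frac{|x-y|^2}{C(t-s)}\Big)\quad\text{for }0<t-s\le2,$$
where $C$ depends only on $A_1,A_2$ and $\Omega$.

{\rm(b)} There is $H=H(\Omega)$ such that $e^{s\Delta}\zeta\le He^{s'\Delta}\zeta$ in $\Omega$ whenever $\zeta\ge0$, $s>0$ and $2s\le s'\le3s$.
\end{lemma}

Our auxiliary problem is that of \cite{LW}, with the zero-order term replaced by a mean value:
\begin{equation}\label{aux}
-\Delta g=h-\overline h\ \text{ in }\Omega,\qquad\partial_\nu g=0\ \text{ on }\partial\Omega,\qquad\overline g=c_\Omega\overline h.
\end{equation}
We write $g=\G h$. The operator $\G$ is symmetric, $\G1=c_\Omega$, and $\G\Delta P=\overline P-P$ whenever $\partial_\nu P=0$. We fix $c_\Omega>0$ so that the following maximum principle holds.

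\begin{lemma}\label{pos}
If $c_\Omega$ is large enough, then $h\ge0$ implies $\G h\ge0$.
\end{lemma}

\begin{proof}
We have $\G h=\int_0^\infty e^{s\Delta}(h-\overline h)\,ds+c_\Omega\overline h$. For $s\le1$ the integrand is at least $-\overline h$. For $s\ge1$ it is at least $-Ce^{-\lambda_1s}\overline h$, where $\lambda_1$ is the first positive Neumann eigenvalue.
\end{proof}

Finally we introduce the reference flow. Fix $m>0$. For $\zeta\in X$, let $S(s)\zeta$ be the regular solution of $v_s=\Delta v^m$ with $v(0)=\zeta$. It is global because it stays between $\min\zeta$ and $\max\zeta$. Put
$$E[\zeta](x,s)=\int_0^s\big(S(\sigma)\zeta\big)^m(x)\,d\sigma.$$
Then $E=E[\zeta]$ is increasing in $s$, and
\begin{equation}\label{Eeq}
\zeta+\Delta E=S(s)\zeta>0,\qquad\partial_sE=(\zeta+\Delta E)^m,\qquad\partial_\nu E=0,\qquad E(0)=0.
\end{equation}

\begin{lemma}\label{hom}
The following inequalities hold at every point of $\Omega$, for all $\zeta\in X$ and $s>0$.
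\begin{enumerate}
\item[(a)] $s\,\partial_sE(s)\le HE(3s)$.
\item[(b)] For each $b>1$ there are $\vartheta\in(0,1)$ and $\ell\ge b$ such that $E(bs)-E(s)\le\vartheta E(\ell s)$.
\end{enumerate}
The constant $H$ depends only on $m$ if $m\ne1$, and only on $\Omega$ if $m=1$. The constants $\vartheta,\ell$ depend only on $b$, $m$ and $H$.
\end{lemma}

\begin{proof}
Let $v(s)=S(s)\zeta$. If $m\ne1$ and $\mu\ge1$, then $\mu^{1/(m-1)}v(\mu s)$ solves the same equation. Following \cite{BC}, we compare it with $v$.

If $m<1$, its initial value is at most $\zeta$. Hence $v(\mu s)\le\mu^{1/(1-m)}v(s)$, and integration gives $E(\mu s)\le\mu^{1/(1-m)}E(s)$. Differentiating at $\mu=1$ gives (a) with $H=1/(1-m)$. Taking $\mu=b$ gives (b) with $\ell=b$ and $\vartheta=1-b^{-1/(1-m)}$.

If $m>1$, its initial value is at least $\zeta$, so $v(s)\le\mu^{1/(m-1)}v(\mu s)$. Thus
\begin{equation}\label{harn}
\partial_sE(s)\le H\,\partial_sE(s')\quad\text{for }2s\le s'\le3s,
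\end{equation}
with $H=3^{m/(m-1)}$. For $m=1$, \eqref{harn} is Lemma \ref{heat}(b). Integrating \eqref{harn} in $s'$ gives (a). For (b), choose $k$ with $2^k\ge b$ and put $Y=E(bs)-E(s)$. We integrate $\partial_sE(\sigma)\le H^k\partial_sE(2^k\sigma)$ over $(s,bs)$ and use $E(2^ks)\ge E(bs)\ge Y$ to get
$$Y\le H^k\big(E(2^kbs)-E(2^ks)\big)\le H^k\big(E(2^kbs)-Y\big).$$
This is (b) with $\ell=2^kb$ and $\vartheta=H^k/(1+H^k)$.
\end{proof}

\section{A priori estimates}\label{sec3}

Throughout this section $u$ is the solution from Lemma \ref{local}, and $T<T_{max}$. The letter $C$ denotes constants that may change from line to line. They may depend on $\Omega$, the $\phi_i$, $\|u_0\|_\infty$, and the constants in the hypotheses of Section 1. They never depend on $\min u_0$, or on the regularity of $u_0$, or on that of $f$ in $(x,t)$.

\subsection{The upper bound of the auxiliary function}\label{s31}

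We state the first estimate for a general pair $(z,P)$, since we shall apply it both to \eqref{zP} and to the reference flow.

\begin{lemma}\label{pot}
Let $z>0$ and $P\ge0$ be regular on $[0,T]$. Suppose that $z_t\le\Delta P+K(1+z)$, and that $P\le\Psi(z)$ for a non-decreasing function $\Psi$. Put $g=\G z$ and suppose that $g(0)\le L_0$. Then
$$g(x,t)+\int_0^tP(x,s)\,ds\le C(L_0,K,\Psi,\Omega,T)\quad\text{in }\Omega\times[0,T],$$
where the constant is non-decreasing in $T$.
\end{lemma}

\begin{proof}
We apply $\G$ to the inequality for $z$. By Lemma \ref{pos},
\begin{equation}\label{key}
g_t+P\le\overline P+K(c_\Omega+g).
\end{equation}
It remains to bound $\int_0^T\overline P$. Since $\overline z(0)\le L_0/c_\Omega$ and $\overline z\,'\le K(1+\overline z)$, we have $\overline z\le A$ on $[0,T]$ for a constant $A$. Considering the cases $z\ge2A$ and $z<2A$, we get
\begin{equation}\label{PPz}
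P\le\frac{Pz}{2A}+\Psi(2A).
\end{equation}
Let $y=\int_\Omega zg\ge0$, so that $y(0)\le A|\Omega|L_0$. By the symmetry of $\G$ and \eqref{key},
$$y'=2\int_\Omega zg_t\le-2\int_\Omega Pz+2\overline z\int_\Omega P+2K\big(c_\Omega A|\Omega|+y\big).$$
With \eqref{PPz} this becomes
\begin{equation}\label{ener}
y'+\int_\Omega Pz\le C_1(1+y),
\end{equation}
where $C_1$ depends only on $A,K,\Psi,\Omega$. Grönwall's inequality bounds $\int_0^T\int_\Omega Pz$, and then \eqref{PPz} bounds $\int_0^T\overline P$. Since $P\ge0$, \eqref{key} now bounds $g$ from above. Integrating \eqref{key} in time and using $g\ge0$, we bound $\int_0^tP\,ds$.
\end{proof}

\begin{lemma}\label{Lbound}
Let $z,P$ be given by \eqref{zP}. There is $L$, which stays bounded when $T$ stays bounded, such that
\begin{equation}\label{L}
\G z(\cdot,t)\le L,\qquad\int_{(t-1)_+}^tP\,ds\le L\qquad\text{in }\Omega\times[0,T].
\end{equation}
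If $\min_im_i\ge1$, then $L$ depends on $T$ only through $A=\max_{[0,T]}\overline z$.
\end{lemma}

\begin{proof}
The first statement is Lemma \ref{pot} with $\Psi(z)=\sum_i\omega_i\phi_i(z/\omega_i)$.

Let $\min_im_i\ge1$, so that $P\ge c_1z-C$ for some $c_1>0$. For each $\delta>0$, interpolation and elliptic regularity give $\|g\|_2\le\delta\|z\|_2+C_\delta\|z\|_1$. Hence $(C_1+1)y\le\frac12\int_\Omega Pz+C$, and \eqref{ener} implies
$$y'+y+\frac12\int_\Omega Pz\le C.$$
Therefore $y\le C$, and $\int_{t-1}^t\overline P\le C$ for $t\ge1$ by \eqref{PPz}. Since $z\ge-\Delta g$, we obtain from \eqref{key}
$$g_t-c_1\Delta g-Kg\le C+\overline P.$$
For $t\ge1$ the comparison principle gives
$$g(t)\le e^Ke^{c_1\Delta}g(t-1)+C\le C\|g(t-1)\|_1+C\le C.$$
Lemma \ref{pot}, applied on $[(t-1)_+,t]$, now gives both bounds in \eqref{L}.
\end{proof}

From now on the constants depend on $T$ only through $L$.

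\subsection{Comparison with the reference flow}\label{s32}

In this subsection $m>0$ is fixed, and $Z>0$, $P\ge0$ are any regular functions that satisfy
\begin{equation}\label{pair}
Z_t=\Delta P,\qquad\lambda Z^m-B\le P\le\Lambda Z^m+B
\end{equation}
with constants $0<\lambda\le\Lambda$ and $B\ge0$. Up to a function of time, $\int_{t_1}^tP\,ds$ equals $\G Z(t_1)-\G Z(t)$. So the next lemma is a comparison principle for the auxiliary function.

\begin{lemma}\label{comp}
Let \eqref{pair} hold on $[t_1,t_2]$. Put $\sigma=t_2-t_1$, $E_1=E[Z(t_1)]$ and $E_2=E[Z(t_2)]$. Then, at every point of $\Omega$,
\begin{gather}
E_1(\lambda\sigma)-B\sigma\le\int_{t_1}^{t_2}P\,dt\le E_1(\Lambda\sigma)+B\sigma,\label{c1}\\
E_2(s)\le E_1(\Lambda\sigma+s)-E_1(\lambda\sigma)+2B\sigma\quad\text{for all }s\ge0.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta=Z(t_1)$. If $\zeta+\Delta V$ and $\zeta+\Delta\tilde V$ are positive and continuous on a compact cylinder, then
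$$(\zeta+\Delta V)^m-(\zeta+\Delta\tilde V)^m=a(x,s)\,\Delta(V-\tilde V)$$
with a positive continuous function $a$. So the classical maximum principle applies to the Neumann problem for $V_s=\mu(\zeta+\Delta V)^m+\text{const}$, for any $\mu>0$.

The function $W(s)=\int_{t_1}^{t_1+s}P\,dt$ satisfies $W(0)=0$, $\zeta+\Delta W=Z>0$ and
$$\lambda(\zeta+\Delta W)^m-B\le W_s\le\Lambda(\zeta+\Delta W)^m+B.$$
By \eqref{Eeq}, the functions $E_1(\lambda s)-Bs$ and $E_1(\Lambda s)+Bs$ solve the two corresponding equations. This proves \eqref{c1}.

Next, $W(\sigma)+E_2(s)$ and $E_1(\Lambda\sigma+s)+B\sigma$ both solve $V_s=(\zeta+\Delta V)^m$, because $\zeta+\Delta W(\sigma)=Z(t_2)$. They are ordered at $s=0$ by \eqref{c1}, and hence for all $s\ge0$. Inserting the lower bound for $W(\sigma)$ from \eqref{c1} gives \eqref{c2}.
\end{proof}

\begin{lemma}\label{shift}
For $\zeta\in X$, a constant $k\ge0$ and $s>0$, we have $E[\zeta+k](s)\le E[\zeta](2^ms)+2^mk^ms$.
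\end{lemma}

\begin{proof}
The pair $Z=S(t)\zeta+k$, $P=(S(t)\zeta)^m$ satisfies \eqref{pair} with $\lambda=2^{-m}$, $\Lambda=1$ and $B=k^m$. Use the first inequality in \eqref{c1} on $[0,2^ms]$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{decay}
There are $\alpha\in(0,1)$ and $\Gamma,C>0$ such that, whenever \eqref{pair} holds on $[t-\tau,t]$ and $0<\tau'\le\tau$,
\begin{equation}\label{dec}
\Big\|\int_{t-\tau'}^tP\,ds\Big\|_\infty\le C\Big(\frac{\tau'}\tau\Big)^\alpha\Big(\big\|E[Z(t-\tau)](\Gamma\tau)\big\|_\infty+B\tau\Big).
\end{equation}
The exponent $\alpha$ depends only on $\Lambda/\lambda$, $m$ and $H$. Any prescribed $\alpha\in(0,1)$ is allowed if $\Lambda/\lambda\le1+\delta$, where $\delta=\delta(\alpha,H)>0$. The constants $\Gamma,C$ depend only on $\lambda,\Lambda,m,H,\alpha$.
\end{lemma}

\begin{proof}
Let $\rho\in(0,\frac12]$ and $\Gamma\ge\Lambda$ be chosen below, and put
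$$\tau_k=\rho^k\tau,\qquad E_k=E[Z(t-\tau_k)],\qquad e_k=\|E_k(\Gamma\tau_k)\|_\infty.$$
We apply \eqref{c2} on $[t-\tau_k,t-\tau_{k+1}]$ with $s=\Gamma\tau_{k+1}$ and get
\begin{equation}\label{step}
e_{k+1}\le\big\|E_k\big((\Lambda+\Gamma\rho)\tau_k\big)-E_k\big(\lambda(1-\rho)\tau_k\big)\big\|_\infty+2B\tau_k.
\end{equation}
We claim that in both cases of the lemma the parameters can be chosen so that
\begin{equation}\label{rec}
e_{k+1}\le\rho^\alpha e_k+2B\tau\rho^k.
\end{equation}

For general $\lambda,\Lambda$, take $\vartheta,\ell$ from Lemma \ref{hom}(b) with $b=2(1+\Lambda/\lambda)\ge4$. Set $\Gamma=\ell\lambda/2$ and $\rho=2/\ell$. With $s=\lambda\tau_k/2$ we have
$$(\Lambda+\Gamma\rho)\tau_k=bs,\qquad\lambda(1-\rho)\tau_k\ge s,\qquad\Gamma\tau_k=\ell s.$$
So the norm in \eqref{step} is at most $\vartheta e_k$. Choose $\alpha\in(0,1)$ with $\rho^\alpha\ge\vartheta$.

Now let $\alpha\in(0,1)$ be given. Choose $\delta\in(0,\frac17]$ with $16H\delta\le\delta^\alpha$, and suppose that $\Lambda\le(1+\delta)\lambda$. Set $\rho=\delta$ and $\Gamma=6\lambda$. The two arguments of $E_k$ in \eqref{step} lie in $[\frac12\lambda\tau_k,2\lambda\tau_k]$ and differ by at most $8\delta\lambda\tau_k$. On this interval Lemma \ref{hom}(a) gives $\partial_sE_k\le2He_k/(\lambda\tau_k)$. So the norm in \eqref{step} is at most $16H\delta e_k\le\rho^\alpha e_k$.

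This proves \eqref{rec}. Since $\rho<\rho^\alpha$, iteration gives
$$e_k\le\rho^{k\alpha}\Big(e_0+\frac{2B\tau}{\rho^\alpha-\rho}\Big).$$
Finally choose $k$ with $\tau_{k+1}<\tau'\le\tau_k$. By $P\ge0$, \eqref{c1} and $\Gamma\ge\Lambda$, the left side of \eqref{dec} is at most $e_k+B\tau\rho^k$. Since $\rho^k\le\tau'/(\rho\tau)$, this proves \eqref{dec}.
\end{proof}

\subsection{The time averages of \texorpdfstring{$\phi_i(u_i)$}{the pressures}}

We return to \eqref{sys} and apply Lemma \ref{decay} to a subsystem. Fix $b_1,\dots,b_N\ge0$ and let $I=\{j:b_j>0\}$. Let $J\subset I$ be a non-empty set of species with a common exponent, $m_j=m$ for $j\in J$.

\begin{lemma}\label{sub}
There are $\alpha\in(0,1)$ and $C>0$ with the following property. Let $0<\tau'\le\tau\le\min\{1,t\}$ and $t\le T$. Suppose that on $\Omega\times[t-\tau,t]$
$$\sum_jb_jf_j(x,s,u)\le F,\qquad u_j^m+\phi_j(u_j)\le B\quad\text{for }j\in I\setminus J,$$
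with constants $F\ge0$ and $B\ge1$. Then for every $i\in J$,
\begin{equation}\label{subest}
\Big\|\int_{t-\tau'}^t\phi_i(u_i)\,ds\Big\|_\infty\le C\Big(\frac{\tau'}\tau\Big)^\alpha\big(1+\tau B+\tau(F\tau)^m\big).
\end{equation}
The exponent $\alpha$ depends only on $m$, $H$ and $(b_j,d_j)_{j\in J}$. If $J=\{i\}$, then \eqref{subest} holds for every $\alpha\in(0,1)$, with $C$ depending on $\alpha$.
\end{lemma}

\begin{proof}
We first restore an exact balance law by giving the missing mass to species $i$. Evaluate the $f_j$ along $u$, and let $v_i$ solve the Neumann problem
$$\partial_sv_i=\Delta\phi_i(v_i)+f_i+\frac1{b_i}\Big(F-\sum_jb_jf_j\Big),\qquad v_i(t-\tau)=u_i(t-\tau).$$
The source is a given Hölder function and is at least $f_i$. By comparison, $v_i\ge u_i>0$ and $v_i$ is bounded. So $v_i$ exists and is regular on $[t-\tau,t]$. Put $v_j=u_j$ for $j\ne i$, and define
$$Z(x,s)=\sum_{j\in I}b_jv_j+F(t-s),\qquad\Pi=\sum_{j\in I}b_j\phi_j(v_j).$$
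Then $Z_s=\Delta\Pi$ and $\Pi\ge b_i\phi_i(u_i)$.

Next we check the inequalities in \eqref{pair} for $(Z,\Pi)$. Let $B'=B+(F\tau)^m$ and write $Z=Y+Y'$ with $Y=\sum_{j\in J}b_jv_j$. Then $Y'\ge0$ and $(Y')^m\le CB'$. For every $\eta\in(0,1)$ we therefore have
$$Y^m\le Z^m\le(1+\eta)Y^m+C_\eta B'.$$
Since $\phi_j(s)/s^{m_j}\to d_j$ as $s\to\infty$, we also have
$$(1-\eta)\sum_{j\in J}b_jd_jv_j^m-C_\eta\le\Pi\le(1+\eta)\sum_{j\in J}b_jd_jv_j^m+C_\eta B'.$$
The sum $\sum_{j\in J}b_jd_jv_j^m$ lies between two positive multiples of $Y^m$, which depend only on $m$ and $(b_j,d_j)_{j\in J}$. Taking $\eta=\frac12$, we obtain \eqref{pair} with $CB'$ in place of $B$, and with $\lambda,\Lambda$ depending only on these quantities. If $J=\{i\}$, the sum equals $d_ib_i^{1-m}Y^m$. We then get $\Lambda/\lambda=(1+\eta)^2/(1-\eta)$, which is as close to $1$ as we wish.

It remains to bound the first term on the right of \eqref{dec}. We have $Z(t-\tau)=\zeta+F\tau$ with $\zeta=\sum_jb_ju_j(t-\tau)\in X$. Since $\zeta\le Cz(t-\tau)$, Lemma \ref{pos} and \eqref{L} give $\G\zeta\le CL$. Lemma \ref{pot}, applied to $S(s)\zeta$ with $K=0$ and $\Psi(z)=z^m$, yields $E[\zeta](2^m\Gamma)\le C$. By Lemma \ref{shift} and $\tau\le1$,
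$$E[Z(t-\tau)](\Gamma\tau)\le C\big(1+\tau(F\tau)^m\big).$$
Now \eqref{subest} follows from Lemma \ref{decay}.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-estimates of \texorpdfstring{$u$}{u}}

Let $M_i=\max_{\overline\Omega\times[0,T]}u_i$, and let $t_i$ be a time at which this maximum is attained. The next lemma says that a large maximum forces a large time average of $\phi_i(u_i)$.

\begin{lemma}\label{sup}
There are $M_0\ge1$ and $C_2>0$ with the following property. Suppose that $M_i\ge M_0$, and that $f_i(x,t,u)\le Q$ on $\Omega\times[0,T]$ with a constant $Q\ge0$. Then $t_i>t_0$, and for every $\tau'>0$ with
\begin{equation}\label{taus}
2\tau'\le t_0,\qquad M_i^{m_i-1}\tau'\le1,\qquad8Q\tau'\le M_i,
\end{equation}
we have
\begin{equation}\label{supest}
M_i^{m_i}\tau'\le C_2\Big\|\int_{t_i-2\tau'}^{t_i}\phi_i(u_i)\,ds\Big\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
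Take $M_0>\max_j\|u_{j0}\|_\infty+1$, so that $t_i>t_0$ by Lemma \ref{local}. Write $M=M_i$ and $\kappa=M^{m_i-1}$. The function $v=(u_i-M/2)_+$ is a weak subsolution of the Neumann problem for
$$v_t=\nabla\cdot(A\nabla v)+Q,\qquad A=\phi_i'\big(\max\{u_i,M/2\}\big).$$
If $M_0$ is large, \eqref{phi} gives $C^{-1}\kappa\le A\le C\kappa$ and $v\le CM^{1-m_i}\phi_i(u_i)$.

Let $u_i(x_i,t_i)=M$. We rescale time by $\kappa$ and apply the comparison principle and Lemma \ref{heat}(a). For every $s\in[t_i-2\tau',t_i-\tau']$ this gives
$$\frac M2\le C(\kappa\tau')^{-n/2}\int_\Omega\exp\Big(-\frac{|x_i-y|^2}{C\kappa\tau'}\Big)v(y,s)\,dy+2Q\tau'.$$
The last term is at most $M/4$. The Gaussian does not depend on $s$, and its normalized integral is bounded. Averaging over $s$, we obtain
$$\frac M4\le\frac{CM^{1-m_i}}{\tau'}\Big\|\int_{t_i-2\tau'}^{t_i}\phi_i(u_i)\,ds\Big\|_\infty.\qedhere$$
\end{proof}

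\begin{lemma}\label{basic}
If $f_i(x,t,u)\le Q$ on $\Omega\times[0,T]$ with $Q\ge0$, then $M_i^{m_i+1}\le C(1+Q)$.
\end{lemma}

\begin{proof}
Let $\tau'=2C_2L\omega_i^{-1}M_i^{-m_i}$. We may assume that $M_i\ge M_0$, and that $M_i$ is so large that the first two conditions in \eqref{taus} hold. By \eqref{L}, inequality \eqref{supest} is false for this $\tau'$. So the third condition fails, that is, $M_i<8Q\tau'$.
\end{proof}

We now close the estimates in the two situations of Section 1.

\begin{lemma}\label{crit}
There is $\varepsilon>0$, with the dependence stated in Theorem \ref{th1}, such that the hypotheses of that theorem imply $\max_iM_i\le C$.
\end{lemma}

\begin{proof}
Let $J=\{i:m_i=m\}$. Put $m'=\min_{j\notin J}m_j$, or $m'=m+1$ if $J$ contains all the species. Take $b_j=\omega_j$ for $j\in J$ and $b_j=0$ otherwise, and let $\alpha$ be the exponent from Lemma \ref{sub}. Define
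$$\gamma=\min\Big\{m,\frac{m'-m}{2(m'+1)}\Big\},\qquad\varepsilon=\frac{\alpha m\gamma}{2(m+1)}.$$
Both \eqref{growth} and \eqref{cons} remain true when $q$ is increased, so we assume that $q=m+1+\varepsilon$. Let $M=\max_iM_i$, which we may take to be large. By \eqref{growth}, $f_i\le Q:=C_3M^q$ for all $i$.

Since $\varepsilon\le(m'-m)/2$, Lemma \ref{basic} gives
$$M_j\le CM^{q/(m'+1)}\le CM^{1-\gamma}\quad\text{for }j\notin J.$$
In particular $M=M_i$ for some $i\in J$. By \eqref{PM}, \eqref{cons} and $q-\gamma\ge1$,
$$\sum_{j\in J}\omega_jf_j\le K(1+z)-\sum_{j\notin J}\omega_jf_j\le CM^{q-\gamma}=:F.$$
Choose
$$\tau=M^{-m(q-\gamma)/(m+1)},\qquad\tau'=\frac{M^{1-q}}{8C_3}.$$
Then $\tau(F\tau)^m\le C$, and
$$\frac{\tau'}\tau=CM^{-(\varepsilon+m\gamma)/(m+1)}\le CM^{-2\varepsilon/\alpha}.$$
For large $M$ we have $2\tau'\le\tau\le t_0$, and \eqref{taus} holds. We apply Lemma \ref{sup}, and then Lemma \ref{sub} with $t=t_i$, $B=1$ and $2\tau'$ in place of $\tau'$. This gives
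$$\frac{M^{-\varepsilon}}{8C_3}=M^m\tau'\le C\Big(\frac{\tau'}\tau\Big)^\alpha\le CM^{-2\varepsilon}.$$
Hence $M\le C$.
\end{proof}

\begin{lemma}\label{tri}
The hypotheses of Theorem \ref{th2} imply $\max_iM_i\le C$.
\end{lemma}

\begin{proof}
Let $R=\max\{1,M_1^{1/\theta_1},\dots,M_N^{1/\theta_N}\}$, which we may take to be large. Put $\theta_*=\max_j\theta_j$. By \eqref{growth}, $f_i\le Q:=CR^{q\theta_*}$ for all $i$. Increasing $r_i$ if necessary, we assume that $r_i\ge\theta_i$. We prove by induction on $i$ that
\begin{equation}\label{ind}
M_i\le CR^{\theta_i'}\quad\text{for some }\theta_i'\in[0,\theta_i)\text{ independent of }R.
\end{equation}
Since $M_i=R^{\theta_i}$ for some $i$, this will give $R\le C$.

Suppose that \eqref{ind} holds for all $j<i$. If $M_i<M_0$ there is nothing to prove, so let $M_i\ge M_0$. We use Lemma \ref{sub} with $J=\{i\}$, $b_j=a_{ij}$ for $j\le i$, and $b_j=0$ for $j>i$. By \eqref{sums} we can take $F=K_1R^{r_i}$. For $j<i$ with $a_{ij}>0$, the induction hypothesis gives
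$$u_j^{m_i}+\phi_j(u_j)\le C\big(R^{m_i\theta_j'}+R^{m_j\theta_j'}\big).$$
By \eqref{order}, both exponents are smaller than $m_i\theta_i$. So we can take $B=CR^p$ with $0\le p<m_i\theta_i$.

Since $0\le r_i-\theta_i<m_i\theta_i$, we can fix $\kappa\in(r_i-\theta_i,m_i\theta_i)$. With $\tau=R^{-\kappa}$, there is then $\delta\in(0,m_i\theta_i)$ such that
$$\tau^{-1}+B+(F\tau)^{m_i}\le CR^{m_i\theta_i-\delta}.$$
Put $\tau'=R^{-\kappa'}$ with $\kappa'=\kappa+1+(q+m_i)\theta_*$. For large $R$ we have $2\tau'\le\tau\le t_0$, and \eqref{taus} holds. Finally choose $\alpha\in(0,1)$ with $(1-\alpha)\kappa'\le\delta/2$, which is allowed because $J=\{i\}$. Lemmas \ref{sup} and \ref{sub} give
$$M_i^{m_i}\le C\Big(\frac\tau{\tau'}\Big)^{1-\alpha}\big(\tau^{-1}+B+(F\tau)^{m_i}\big)\le CR^{m_i\theta_i-\delta/2}.$$
This is \eqref{ind} for $i$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

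\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $u_0^k=e^{\Delta/k}u_0+1/k\in X^N$. These data are uniformly bounded and converge to $u_0$ in $L^1$. Let $\chi$ be the indicator function of $\Omega\times(0,\infty)$, let $\varrho_k$ be standard mollifiers in $(x,t)$, and put
$$f^k(\cdot,\cdot,u)=\frac{\varrho_k*(\chi f(\cdot,\cdot,u))}{\varrho_k*\chi}.$$
Each value of $f^k$ is an average of values of $f$ at the same $u$. So $f^k$ satisfies all the hypotheses on $f$ with the same constants, and it is locally Lipschitz in $(x,t,u)$. For fixed $u$ we have $f^k\to f$ in $L^1(\Omega\times(0,T))$. By the uniform Lipschitz bound, $\sup_{|u|\le M}|f^k-f|\to0$ in $L^1(\Omega\times(0,T))$ for all $M$ and $T$.

Let $u^k$ be the corresponding solutions from Lemma \ref{local}. By Lemma \ref{Lbound} and Lemma \ref{crit} or \ref{tri}, they are bounded on bounded time intervals, uniformly in $k$. In particular they are global. Lemma \ref{contr} and Grönwall's inequality show that $(u^k)$ is a Cauchy sequence in $C([0,T];L^1)$. Testing the $i$-th equation with $\phi_i(u_i^k)$ bounds $\nabla\phi_i(u_i^k)$ in $L^2(\Omega\times(0,T))$. So the limit $u$ is a bounded weak solution. Uniqueness follows from Lemma \ref{contr}, \eqref{lip} and Grönwall's inequality.

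Suppose now that $\min_im_i\ge1$ and $\sup_t\|u(t)\|_1\le A$. For each $T$ we have $\max_{[0,T]}\|u^k\|_1\le A+1$ for all large $k$. For these $k$, the constant $L$ in Lemma \ref{Lbound} does not depend on $T$. Hence neither does the bound for $u^k$ on $[0,T]$, and $u$ is bounded uniformly in time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $q=m+1$. We can write $f_j=f_j|_{u_j=0}+u_jp_j(u)$, where $p_j$ is a polynomial of degree at most $q-1$. The first term is non-negative, so \eqref{cons} holds and Theorem \ref{th1} applies.

In the other cases we use Theorem \ref{th2}.

(ii) Take $a_{ij}=\delta_{ij}$, $\theta_i=1/(m_i+1)$ and $r_i=\max_jq_j\theta_j<1$.

(iii) Take $\theta_i=\Theta^i$ with $\Theta=\max\{q,\max_{j,k}m_j/m_k\}$, and $r_i=q_i\theta_i$. Then \eqref{order} holds. For $j<i$ we have $u_j^q\le[u]^{q\theta_j}\le[u]^{r_i}$, which gives \eqref{sums}. For \eqref{proto}, use $f_1\le0$ and $f_1+f_2=0$.

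(iv) Let $p$ and $p'$ be the first and second sums in the hypothesis, and fix $s\in(p',1/p)$. Take $a_{ij}=\delta_{ij}$, $\theta_i=s/(m_i+1)$ for $i\le l$, and $\theta_i=1/(m_i+1)$ for $i>l$. For $i\le l$ we have
$$f_i\le C\prod_{j>l}u_j^{\sigma_j}\le C[u]^{p'},\qquad p'<s=(m_i+1)\theta_i.$$
For $i>l$ we have
$$f_i\le C\prod_{j\le l}u_j^{\sigma_j}\le C[u]^{sp},\qquad sp<1=(m_i+1)\theta_i.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $0\in\Omega$. Put
$$\beta=\frac{2(q-m-1)}{q-m}\in(0,2),\qquad p=\beta+(2-\beta)m.$$
Then
\begin{equation}\label{exps}
\beta-p=m(\beta-2),\qquad\beta-2-p=q(\beta-2).
\end{equation}

\emph{Step 1: a profile.} We construct a smooth radial function $\Phi(\xi)$, $\xi=|x|$, on $\mathbb R^n$ with
\begin{equation}\label{prof}
\Delta\Phi>0,\qquad\xi\Phi'-\beta\Phi>0,\qquad\Phi=\Phi_1:=\xi^\beta-\xi^{\beta-p}\ \text{ for }\xi\ge\xi_0.
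\end{equation}
We have $\Phi_1'>0$ and $\xi\Phi_1'-\beta\Phi_1=p\xi^{\beta-p}>0$. Since $n\ge2$, we can fix $\xi_0$ such that $\Delta\Phi_1>0$ for $\xi\ge\xi_0$. Choose $c_0$ and then $\xi_1\in(0,\xi_0)$ with
$$\max\{0,\beta\Phi_1(\xi_0)\}<c_0<\xi_0\Phi_1'(\xi_0),\qquad c_0\log(\xi_0/\xi_1)>\Phi_1(\xi_0).$$
Let $\mu$ be a smooth function with $\mu'>0$ on $(0,\infty)$ such that
$$\mu=\xi^n\ \text{near }0,\qquad\mu(\xi_1)=c_0\xi_0^{n-2},\qquad\mu=\xi^{n-1}\Phi_1'\ \text{on }[\xi_0,\infty).$$
Define $\Phi$ by $\Phi'=\xi^{1-n}\mu$ and $\Phi(\xi_0)=\Phi_1(\xi_0)$. Then $\Phi$ is smooth and increasing, and $\Delta\Phi=\xi^{1-n}\mu'>0$. On $[\xi_1,\xi_0]$ we have $\xi\Phi'\ge c_0>\beta\Phi$. It follows that $\Phi(\xi_1)\le\Phi_1(\xi_0)-c_0\log(\xi_0/\xi_1)<0$, so $\xi\Phi'-\beta\Phi>0$ on $[0,\xi_1]$ too. This proves \eqref{prof}.

\emph{Step 2: the total density and the pressure.} For $s>0$ let $W(x,s)=s^{\beta/p}\Phi(|x|s^{-1/p})$. It equals $|x|^\beta-s|x|^{\beta-p}$ when $|x|\ge\xi_0s^{1/p}$, so it extends smoothly to $\{s\ge0\}\setminus\{(0,0)\}$. By \eqref{prof}, the functions
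$$Z_*=\Delta W,\qquad P_*=-\partial_sW$$
are positive on this set, and $-\partial_sZ_*=\Delta P_*$. Under $(x,s)\mapsto(\rho x,\rho^ps)$ they are homogeneous of degrees $\beta-2$ and $\beta-p$.

Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $P=\chi P_*+1-\chi$ and, for $x\ne0$,
$$Z(x,s)=\chi Z_*(x,0)+1-\chi-\int_0^s\Delta P(x,\sigma)\,d\sigma.$$
Near $x=0$ we have $Z=Z_*$, which defines $Z$ at $x=0$ for $s>0$. Near $\partial\Omega$ we have $Z=P=1$. If $T$ is small, then $Z>0$ for $0\le s\le T$. With $t=T-s$ we have $Z_t=\Delta P$. By \eqref{exps}, the ratio $a=P/Z^m$ is homogeneous of degree $0$ near $(x,s)=(0,0)$. It is smooth and positive elsewhere, so $\lambda\le a\le\Lambda$ for some positive constants.

\emph{Step 3: splitting into two species.} Let $d_1=2^{m+1}\Lambda$, and define $y_0\in(0,\frac12)$ by $d_1y_0^m=\lambda/2$. Choose $d_2\in(0,\lambda/2)$ so small that $\psi(y)=d_1y^m+d_2(1-y)^m$ has a positive derivative on $[y_0,\frac12]$. Then $\psi(y_0)<\lambda$ and $\psi(\frac12)>\Lambda$. Set
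$$u_1=\psi^{-1}(a)Z,\qquad u_2=Z-u_1.$$
These functions are smooth and positive for $t<T$, and constant near $\partial\Omega$. They satisfy $d_1u_1^m+d_2u_2^m=P$. Consequently
$$h:=\partial_tu_1-d_1\Delta u_1^m=-\big(\partial_tu_2-d_2\Delta u_2^m\big).$$
Near $(x,s)=(0,0)$, both $h$ and $\min\{u_1,u_2\}^q$ are homogeneous of degree $q(\beta-2)$, by \eqref{exps}. So $c=h/\min\{u_1,u_2\}^q$ is bounded on $\Omega\times(0,T)$. We set $c=0$ for $t\ge T$. The resulting reactions satisfy \eqref{PM} with $K=0$, \eqref{growth} and \eqref{lip}. The pair $(u_1,u_2)$ is the solution for $t<T$, and
$$u_1(0,t)+u_2(0,t)=n(T-t)^{-(2-\beta)/p}\to\infty\quad\text{as }t\nearrow T.\qedhere$$
\end{proof}

\end{document}
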